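# Which Cusps Survive at Finite $N$ in the O($N$) Model: The Role of the Parity of the Multicritical Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** At $N=\infty$, the fixed point equation of the O($N$) model has a continuum of singular solutions. Within the local potential approximation, we determine which of them are limits of finite $N$ fixed points, in every dimension $2<d<4$. At fixed $d$, fixed points of even multicritical order tend to the Wilson-Fisher potential and those of odd order develop a cusp. The singular Gaussian potential survives exactly in the windows $[3,4)$, $[5/2,8/3)$, $[7/3,12/5),\dots$ We also find all double scaling limits at the upper critical dimensions. The perturbative fixed point of order $2j+1\ge5$ turns into a cuspy one at a distance of order $N^{-j}$ below its upper critical dimension, with a coefficient that we compute in closed form.

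---

The large $N$ limit is one of the few tools that give access to strongly coupled field theories in any dimension [1]. For the O($N$) model in a generic dimension $2<d<4$, its textbook form yields a single nontrivial fixed point (FP), the Wilson-Fisher (WF) one. Yabunaka and Delamotte showed that this is incomplete [2]. They constructed two FP potentials with a cusp, $C_2$ and $C_3$, now called singular Wilson-Fisher (SWF) and singular Gaussian (SG), and identified them with FPs found numerically at finite $N$. They asked for a classification of the singular FPs that survive at finite $N$, and whether any has only one unstable direction. They also conjectured that the disappearance of the tricritical FP at large $N$ [3] is repeated at all multicritical orders.

Later work treated the lowest orders, by numerical integration and formal expansions. The tricritical FP and its partners were related to the Bardeen-Moshe-Bander (BMB) line [4] and to a singular copy of it [5,6]. Defenu and Codello studied the tetracritical and pentacritical FPs. They proposed that only every second multicritical FP disappears, at a distance of order $1/N$ below its upper critical dimension [7]. The tetracritical potential was then found to tend to the WF one, and the same was conjectured for every second order [8].

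We solve the classification problem for all orders and all $2<d<4$, within the local potential approximation (LPA) used in Ref. [2]. No scaling with $N$ is assumed. The proofs are in the Supplemental Material.

The Wilson-Polchinski form of the LPA equation is [2,9]
$$
0=1-d\bar V+(d-2)\bar\mu\bar V'+4\bar\mu\bar V'^2-2\bar V'-\frac4N\bar\mu\bar V''. \tag{1}
$$
We take $N\ge2$ and set $z=(d-2)\bar\mu/2$, $\bar V=1/d+v/2$, and
$$
\varepsilon=\frac2N,\qquad \kappa=\frac d{d-2}>2,\qquad m=\kappa-1 .
$$
Equation (1) becomes
$$
\varepsilon z v''=zv'^2+(z-1)v'-\kappa v. \tag{2}
$$
A FP is a solution that is smooth for all $z\ge0$. The trivial ones are the Gaussian FP $v=0$ and the high temperature FP $v_H=m(z-1/\kappa)$. The *order* of a FP is the number of zeros of $v$. The perturbative FP of the $(\varphi^2)^n$ theory has order $n$. Its upper critical dimension $d_n=2+2/(n-1)$ corresponds to $\kappa=n$.

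At $N=\infty$ the left side of Eq. (2) is absent. The WF solution $v_{\rm WF}$ is analytic at $z=1$, where it behaves as $(\kappa-2)(z-1)^2/4$. There are also solutions that behave as $C_\pm|z-1|^\kappa$ on the two sides of $z=1$ [10,11]. A solution $v$ has a singular copy $Sv=\min(v,v_H)$. In particular,
$$
{\rm SWF}=\min(v_{\rm WF},v_H),\qquad {\rm SG}=\min(0,v_H).
$$
These solutions exist in every dimension, so the $N=\infty$ equation cannot tell which ones survive. In what follows, convergence is uniform on bounded intervals of $z$.

**Theorem 1.** *Fix $2<d<4$. For every $N\ge2$ there is a FP of each order $2\le n<\kappa$. As $N\to\infty$, the nontrivial FPs behave as follows.*

*(i) Those of even order converge to WF.*

*(ii) Those of odd order $n\ne\lceil\kappa\rceil$ converge to SWF.*

*(iii) If $\lceil\kappa\rceil$ is odd, those of order $\lceil\kappa\rceil$ accumulate only at SWF and SG. For all large $N$ there are at least two of them, one converging to SWF and one to SG.*

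Thus WF and SWF survive in every dimension, while SG survives exactly for
$$
d\in\bigcup_{j\ge1}[d_{2j+1},d_{2j})=[3,4)\cup[\tfrac52,\tfrac83)\cup[\tfrac73,\tfrac{12}5)\cup\cdots \tag{3}
$$
No other nontrivial solution survives. The first window contains the pair found in Ref. [2]. Each further window contains another pair of FPs, which exist above the upper critical dimension of their order. Part (i) proves the limit conjectured in Ref. [8]. The first assertion is the O($N$) analog of Felder's theorem for $N=1$ [12].

The windows have a simple origin. Near $z=1$, a FP close to SG is a small positive multiple of the Hermite function of index $\kappa$. For noninteger $\kappa$ this function grows exponentially towards smaller $z$, with sign $(-1)^{\lceil\kappa\rceil}$. It can join $v_H$ only if this sign is negative.

We next ask what happens when $d$ varies with $N$. If $\kappa$ tends to a noninteger, no new limit appears. At an integer $\kappa=k\ge3$ there is a BMB line of $N=\infty$ solutions $v_C$, with $v_C\simeq C(z-1)^k$ near $z=1$ [10]. For even $k$ it runs over $0\le C\le\infty$, with $v_\infty=v_{\rm WF}$. For odd $k$ it runs over $0\le C\le C_k^*$, where
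$$
C_k^*=\frac{k-1}k\left[\frac{(k-1)^2}{k\pi}\sin\frac\pi{k-1}\right]^{k-1}. \tag{4}
$$
At this endpoint $v_C=Sv_C$.

**Theorem 2.** *Let $k\ge3$ and $j=\lfloor k/2\rfloor$. When $N\to\infty$ and $d\to d_k$, the possible limits of nontrivial FPs are WF, SWF, and the potentials $v_C$ and $Sv_C$. All of them occur. If $k\ge4$ and the limit is $v_C$ or $Sv_C$ with $0<C<\infty$, then*
$$
d_k-d\sim\frac{g_k\,C}{N^{\lceil k/2\rceil-1}},\qquad g_k=\frac{2^{\,j-(-1)^k}\,k\,(k!)^2}{(k-1)^2\,(j!)^3}. \tag{5}
$$

For $k=4$ we get $g_4=64$. This reproduces the relation of Ref. [8], whose quartic coefficient is $a_4=C/162$. For $k=3$ a second term contributes, and our derivation gives $N(3-d)\to36\tau-96\tau^2$ with $\tau=3C$, as in Ref. [5].

The fate of the perturbative FPs of odd order now follows.

**Theorem 3.** *Let $k=2j+1\ge5$ and $\alpha_k=g_kC_k^*$. Restrict $d$ to a compact interval around $d_k$ that contains no other $d_n$. The connected set of FPs of order $k$ that leaves the Gaussian FP at $d_k$ extends down to*
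$$
d_c(N)=d_k-\frac{\alpha_k+o(1)}{N^j} \tag{6}
$$
*and no further. It then returns to $d>d_k$, where it converges to SG. If $d=d_k-\alpha/N^j$ with $0<\alpha<\alpha_k$, it contains FPs converging to $v_C$ and to $Sv_C$, with $C=\alpha/g_k$.*

For the pentacritical FP,
$$
\frac52-d_c(N)\sim\frac{2359296}{25\pi^4N^2}\simeq\frac{969}{N^2}. \tag{7}
$$
The conjecture of Ref. [2] therefore holds at every odd order. It fails at every even order, because the order is constant along a connected family of nontrivial FPs and cuspy FPs have odd order. This confirms the alternation proposed in Ref. [7].

It also shows that the law $5/2-d_c\simeq2/N$ of Ref. [7] is not the asymptotic one in the LPA. That law places the collision at a coupling $C\propto N$, which lies beyond the end of the BMB line when $N$ is large. Section IV of the Supplemental Material gives a heuristic estimate of the crossover, $N\approx250$.

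The last question concerns stability. We show that a FP of order $n$ has at least $n-1$ relevant directions, for every $N$. Cuspy FPs have odd order $n\ge3$, which explains why they are at least twice unstable. A nontrivial FP with a single relevant direction has order two and converges to WF.

In summary, the large $N$ limits of the O($N$) FPs are now known in the LPA for all $2<d<4$, both at fixed and at varying dimension. We have not proved that a FP is uniquely determined by its order and its limit. We also make no claim beyond the LPA, which is not known to be exact for cuspy potentials, or about the O($N$)$\otimes$O(2) model.

---

# Supplemental Material

## I. Shape of the fixed point potentials at finite $N$

Write $p=v'$, $B=2zp+z-1$ and $\omega=p+2zp'$. Differentiating Eq. (2) gives
$$
\varepsilon zp''=(B-\varepsilon)p'-p(m-p), \tag{S1}
$$
$$
\varepsilon z\omega''=B\omega'+(2-\varepsilon)p'+\omega(\omega-m). \tag{S2}
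$$
The solutions regular at the origin are labeled by $s=p(0)=-\kappa v(0)$, and $(1+\varepsilon)p'(0)=-s(m-s)$. Both $v$ and $v/s$ depend continuously on $(\kappa,s)$.

For $s\ne0$ the zeros of $v$ are simple. At a zero of $p$ we have $\varepsilon zp'=-\kappa v$, so the maxima of $v$ are positive and its minima negative. The zeros of $v$ and $p$ therefore alternate, starting with a zero of $v$.

**Lemma 1.** *(a) A solution that is not global tends to $+\infty$ at finite $z$. Solutions with nearby $(\kappa,s)$ also blow up and have the same number of zeros.*

*(b) A FP other than $v_H$ satisfies $\omega<m$ and $p<m$. Any solution with $s<m$ satisfies these bounds up to its last local maximum.*

*Proof.* Suppose that $p>m$ and $p'>0$ at some point. By Eq. (S1), $p$ keeps increasing. Then $v\le zp+{\rm const}$, so $\varepsilon zp'\ge zp(p-m)-p-{\rm const}$, and the solution blows up. This covers $s>m$.

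(a) The function $\psi=e^{-v/\varepsilon}$ obeys $\varepsilon z\psi''+(1-z)\psi'=-\kappa\psi\log\psi$. By Gronwall's inequality for $\log(e+\psi+|\psi'|)$, both $\psi$ and $\psi'$ stay bounded on bounded intervals. A solution can thus end only with $\psi\to0$. Before it does, there is a point where $v>0$, $p>m$ and $p'>0$. This condition is open, forces blow-up, and excludes later zeros.

(b) Let $s<m$. Since $(\sqrt z\,p)'=\omega/(2\sqrt z)$, $p(z)$ is an average of $\omega$ over $[0,z]$. Suppose that $\omega$ reaches $m$. From the first such point on, and as long as $\omega'\ge0$, we have $\omega\ge m$ and $\omega>p$, hence $p'>0$. Equation (S2) then gives $\omega''>0$ wherever $\omega'=0$. So $\omega$ and $p$ increase forever, and $v$ has no later maximum. If the solution were global, $p$ would eventually exceed $m$, which forces blow-up. ∎

Define
$$
\nu=\frac{(z-1)p}{v},\qquad \theta=\frac{\kappa(\kappa+1)\varepsilon z}{(z-1)^2}.
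$$
We call $\{\theta\ge1\}$ the *core*. It is an interval of width $O(\sqrt\varepsilon)$ around $z=1$. The operator $\mathcal L=\varepsilon z\partial_z^2+(1-z)\partial_z$ is symmetric for the probability density $\gamma\propto z^{1/\varepsilon-1}e^{-z/\varepsilon}$. Equation (2) reads $(\mathcal L+\kappa)v=zp^2$.

**Lemma 2.** *Let $J$ be a component of $\{v>0\}$ that does not end in a blow-up. Then $\nu\le\kappa+1$ on $J$ outside the core, and $J$ meets the core.*

*Proof.* For $\chi=|z-1|^{\kappa+1}$ we have $(\mathcal L+\kappa)\chi=(\theta-1)\chi$. The Wronskian $\varepsilon z\gamma(\chi p-\chi'v)$ is therefore nondecreasing on $J$ outside the core. It is $\ge0$ at the left end of $J$. Its upper limit at the right end is $\le0$; if that end is infinite, this uses $p\le m$. So it is $\ge0$ to the left of the core and $\le0$ to the right. In both cases this says $\nu\le\kappa+1$.

If $J$ missed the core, $\nu$ would tend to $+\infty$ at the end of $J$ nearest to $z=1$, a contradiction. ∎

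**Lemma 3.** *A nontrivial FP has finite order $n\ge2$ and is positive at large $z$. Its zeros lie in the core, except possibly the first one when $n$ is odd. Its last minimum $z_c$ lies in the core. With $A=-v(z_c)/\varepsilon$,*
$$
0<A<\tfrac12,\qquad v\le m(\sqrt z-\sqrt{z_c})^2,\qquad -m\sqrt{z_c}\le\sqrt z\,p\le m\sqrt z. \tag{S3}
$$

*Proof.* By Lemma 2, $v$ and $p$ have finitely many zeros. Beyond them, Eq. (S1) fixes the sign of $p''$ at zeros of $p'$, so $p$ is eventually monotone. Dividing Eq. (2) by $z$ shows that its limit is $0$ or $m$. If the limit were $0$, Eq. (S1) would make $|p|$ positive, decreasing and concave at large $z$, which is impossible. Thus $p\to m$.

If $n\le1$, then $p>0$ everywhere and $p'(0)<0$. Since Eq. (S1) forbids a minimum of $p$ in $(0,m)$, this contradicts $p\to m$.

The positions of the zeros and of $z_c$ follow from Lemma 2. Finally, $\omega(z_c)=2\kappa A$ and $d^2v/d(\sqrt z)^2=2\omega$. The bound $\omega<m$, together with $p>0$ for $z>z_c$, gives Eq. (S3). ∎

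In particular, the order is even for $s<0$ and odd for $s>0$.

*Relevant directions.* A perturbation $f$ with scaling exponent $y$ satisfies $(\varepsilon z\partial_z^2-B\partial_z+\kappa)f=yf/(d-2)$, and is relevant if $y>0$. The operator is symmetric for the weight $\gamma e^{-2v/\varepsilon}$. From Eq. (S1),
$$
(\varepsilon z\partial_z^2-B\partial_z+\kappa)\,\sqrt z\,p=\frac12\Big(1+\frac{1-\varepsilon/2}{z}\Big)\sqrt z\,p .
$$
The restrictions of $\sqrt z\,p$ to its $n$ nodal intervals thus span a space on which the quadratic form is positive. By the min-max principle there are at least $n$ positive exponents. One of them belongs to the constant, which leaves at least $n-1$ relevant directions.

*Shooting.* For $s\ne0$, let $Z(\kappa,s)$ be the number of zeros of the solution. It is even for $s<0$ and odd for $s>0$. By Lemma 2, a solution has at most two zeros to the right of the core. Near a FP of order $n$, $Z$ therefore takes only the values $n$ and $n+2$. Elsewhere it is locally constant, by Lemma 1. Hence
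$$
\Omega_n=\{(\kappa,s):(-1)^ns<0,\ Z\ge n+2\}
$$
is open, and *its boundary points with $s\ne0$ are FPs of order $n$.*

At $s=m$ we have $Z=1$. If $s<0$ and $Z\ge4$, the first minimum lies in the core and $\omega<m$ up to it, which bounds $v(0)$ as in Eq. (S3). So $Z=2$ for $s\le-s_0$, with $s_0$ uniform for bounded $\kappa$.

As $s\to0$, $-\kappa v/s$ tends to the Kummer function $M(-\kappa,1/\varepsilon,z/\varepsilon)$. This function has $\lceil\kappa\rceil$ positive zeros and grows exponentially unless $\kappa$ is an integer [13]. Near the point $(\kappa,0)$ we thus have $\lceil\kappa\rceil\le Z\le\lceil\kappa\rceil+2$. On the side $(-1)^ns<0$ this gives three cases.

- If $\kappa>n$, parity gives $Z\ge n+2$.
- If $\kappa\le n-1$, parity gives $Z\le n$.
- If $n-1<\kappa<n$, there is a point beyond the core and the first $n$ zeros where $v>0$ and $\nu>\kappa+1$. By Lemma 2 the solution blows up without another zero, so $Z=n$.

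For $2\le n<\kappa$, the segment from $s=0$ to $s=m$ (odd $n$) or to $s=-s_0$ (even $n$) must therefore meet the boundary of $\Omega_n$ at some $s\neq0$. This proves the first assertion of Theorem 1.

## II. Limiting potentials at $N=\infty$

In Secs. II–IV we consider a sequence of nontrivial FPs with $\varepsilon\to0$ and $\kappa\to\hat\kappa>2$, and pass to subsequences freely. The letter $K$ denotes constants that are uniform along the sequence.

By Eq. (S3) the potentials converge. Since $v-mz$ is concave in $\sqrt z$, the slopes converge almost everywhere, as is usual in vanishing viscosity limits. In this section only, $v$ and $\kappa$ denote the limits. They satisfy
$$
zp^2+(z-1)p=\kappa v \tag{S4}
$$
almost everywhere, with $v(1)=0$ and $p\ge0$ for $z>1$. Moreover, $\sqrt z\,(m-p)$ is nonnegative and nondecreasing, so $p$ and $B$ can only jump downwards.

*Position of the cusp.* The function $D=B^2=(z-1)^2+4\kappa zv$ is locally Lipschitz for $z>0$, and
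$$
D'=D/z+2\kappa B+(1-z)(2\kappa-1-1/z).
$$
Since $D\ge0$, it can vanish only at $z=1$ and at $z_H=1/(2\kappa-1)$. We have $B>0$ for $z>1$. We also have $B\le B_H=(2\kappa-1)(z-z_H)$, so $B<0$ for $z<z_H$. On $(z_H,1)$ the sign of $B$ changes at most once, from $+$ to $-$.

If $B<0$ on all of $(0,1)$, then $v$ is smooth there. Otherwise $B(z_H^+)=0$, that is, $p(z_H^+)=m$. The monotonicity of $\sqrt z\,(m-p)$ then gives $v=v_H$ on $[0,z_H]$.

Suppose now that $B>0$ on $(z_H,z_0)$. There $\delta=v-v_H$ satisfies $\delta'=2\kappa\delta/(B+B_H)$, so
$$
|\delta|\,(z-z_H)^{-2\kappa/(2\kappa-1)}
$$
is nonincreasing. It tends to zero at $z_H$, because $|\delta'|\le B_H/(2z)$. Hence $\delta=0$ on this interval, and $z_0<1$ since $v_H(1)>0$.

So the limit is either smooth on $(0,1)$, or equal to $v_H$ up to some $z_0\in[z_H,1)$ and smooth with $B<0$ on $(z_0,1)$.

*Smooth pieces.* On the pieces adjacent to $z=1$ we have $Bp'=p(m-p)$, and $p\to0$ as $z\to1$. Either $v\equiv0$, or $z(p)$ solves the linear equation $p(m-p)\,dz/dp=(2p+1)z-1$. In the second case
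$$
z=z_{\rm WF}(p)+c\,|p|^{1/m}(1-p/m)^{-2-1/m},
$$
where $z_{\rm WF}=1+2p/(\kappa-2)+\cdots$ is analytic at $p=0$. Since $m>1$, each piece is determined by its *label*
$$
C_\pm=\lim_{z\to1^\pm}\frac{v}{|z-1|^\kappa}\in(-\infty,+\infty].
$$
The label $0$ means $v=0$, and the label $+\infty$ means WF.

Pieces with a nonnegative label extend over their whole side, since $D\ge(z-1)^2$ on them. For $C_-<0$, put $t=p/m\in(0,1)$. Then
$$
z=t^{1/m}(1-t)^{-2-1/m}\Big[b+\frac1m\int_t^1u^{-1-1/m}(1-u)^{1+1/m}du\Big].
$$
Euler's beta integral gives, as $t\to0$,
$$
z=1-(\beta-b)t^{1/m}+O(t),\qquad \beta=\frac{\kappa\pi}{m^2\sin(\pi/m)}.
$$
Hence $|C_-|=(m/\kappa)(\beta-b)^{-m}$. The derivative $dz/dt$ has the sign of $B$, and once $B\ge0$ both $z$ and $B$ keep increasing. The behavior as $t\to1$ then gives three cases.

- For $b<0$, the piece reaches $z=0$.
- For $b=0$, it joins $v_H$ tangentially at $z_H$, and we continue it by $v_H$.
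- For $b>0$, it ends where $B=0$, at some $z>z_H$. There $v<v_H$, and $v_H-v$ is increasing, so the piece never meets $v_H$. It cannot be part of a limit.

The value $b=0$ gives Eq. (4). We conclude that *every limit is either the solution determined by its two labels or the singular copy of that solution.*

The formulas also show that $v_C$ and $Sv_C$ depend continuously on $C$. For odd $k$, these two arcs meet only at $C_k^*$.

## III. Boundary layer at $z=1$ and matching

Set $x=(z-1)/\sqrt\varepsilon$, $W=v/\varepsilon$ and $\sigma=|z-1|$. Then
$$
(\mathcal L+\kappa)W=zW_x^2,\qquad \mathcal L=z\partial_x^2-x\partial_x. \tag{S5}
$$
At $z_c$ we have $W/A=-1$ and $W_x=0$. Let $A\to\hat A$. Then $W/A$ converges, with its derivative, to a nonzero solution $H$ of
$$
H''-xH'+\hat\kappa H=\hat AH'^2 .
$$
The convergence is locally uniform on the whole line. Indeed, as in Lemma 1(a), $H$ could only end with $\hat AH\to+\infty$, which Eq. (S3) excludes.

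The main step is to exclude a cusp that approaches $z=1$ as $N$ grows. Take $X$ so large that the core lies in $|x|<X$. For a FP of odd order, let $z_M$ be the first zero of $p$. By Eq. (S1), $p$ decreases on $[0,z_M]$. We call a point $z\le\min(z_M,1-X\sqrt\varepsilon)$ *steep* if
$$
\Phi=\sigma p+8\kappa v\ge0 .
$$
FPs of even order have no steep points, by convention.

**Lemma 4.** *There are constants $X$ and $\sigma_0>0$ with the following property for small $\varepsilon$. If $z_a$ is steep, there is $z_b\le\min(z_a,1-\sigma_0)$ such that, with $\sigma_b=1-z_b$,*
$$
z_b\,p(z_b)\ge\tfrac34\sigma_b,\qquad p\le m\,e^{-(\sigma_b^2-\sigma^2)/(16\varepsilon)}\ \text{ on }[z_b,z_a]. \tag{S6}
$$
*A sequence with steep points has a limit with a cusp.*

*Proof.* Take $X^2>64\kappa$. As long as $\Phi\ge0$ and $zp<3\sigma/4$, Eq. (2) gives
$$
-\varepsilon zp'=\sigma p-zp^2+\kappa v\ge\sigma p/8 .
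$$
Hence $\Phi'\le p\,[8\kappa-\sigma^2/(8\varepsilon)]$, which is negative for $p>0$. So $\Phi$ stays nonnegative as $z$ decreases from $z_a$. But $\Phi(0)=-7s<0$. There is thus a largest $z_b\le z_a$ with $zp\ge3\sigma/4$, and integrating the last display gives Eq. (S6).

Suppose that $\sigma_b<\sigma_0$, and consider the interval $[z_b-\sigma_b/4,z_b]$. There $p\ge3\sigma_b/4$, so $B\ge\sigma_b/8\ge\varepsilon$ if $\sigma_0\le1/15$. Also, $p'<0$ and Eq. (S3) give $zp^2-\sigma p<\kappa v\le K\sigma_b^2$. Hence $p\le K_1\sigma_b$, with $K_1$ independent of $X$ and $\sigma_0$.

Choose $\sigma_0$ with $K_1\sigma_0\le m/2$. Equation (S1) then gives $p''\le-3m\sigma_b/(8\varepsilon)$. Across the interval, $p$ therefore drops by at least
$$
\frac{3m\sigma_b^3}{256\,\varepsilon}\ge\frac{3mX^2}{256}\,\sigma_b .
$$
For large $X$ this exceeds $K_1\sigma_b$, a contradiction. So $\sigma_b\ge\sigma_0$.

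Finally, $z_b\ge3/(4m+3)$ because $p<m$. Since $p$ is decreasing, the limit has $B>0$ just to the left of $\lim z_b$. By Sec. II it has a cusp. ∎

**Lemma 5.** *Suppose that, on one side of $z=1$, $v\ne0$ and $|\nu|\le8\kappa$ for $X\sqrt\varepsilon\le\sigma\le\sigma_0/2$. Put $F=v/\sigma^\kappa$. For $\sigma'\le\sigma$ in this range,*
$$
\frac{e^r}{F(\sigma)}=\frac1{F(\sigma')}+O(\sigma^{\kappa-2}),\qquad r=O(\varepsilon/\sigma'^2). \tag{S7}
$$

*Proof.* In terms of $\nu$, Eq. (2) reads
$$
\frac{d\log|F|}{d\log\sigma}=\nu-\kappa=-\frac{z\nu^2v}{\sigma^2}+\varepsilon z\Big[\frac{\nu'}{z-1}+\frac{\nu^2-\nu}{\sigma^2}\Big].
$$
Integrate from $\sigma'$ to $\sigma$. After an integration by parts, the last term contributes $r=O(\varepsilon/\sigma'^2)$. So $F(\sigma)=F(\sigma')e^{r-E}$, with $E=\int_{\sigma'}^\sigma z\nu^2F\sigma^{\kappa-3}d\sigma$. It follows that $de^E/d\sigma=F(\sigma')\,e^rz\nu^2\sigma^{\kappa-3}$. One more integration gives Eq. (S7), since $\kappa>2$. ∎

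On the right of the core, Lemmas 2 and 3 give $v>0$ and $0\le\nu\le\kappa+1$, so Lemma 5 applies. On the left, let $T=[1-\sigma_0/2,\,1-X\sqrt\varepsilon]$. Note that $z_M$ is steep whenever $z_M\le1-X\sqrt\varepsilon$. One of the following cases therefore holds.

**(a)** The order is even, or $z_M$ lies to the left of $T$. Then $v>0$ and $0\le\nu\le\kappa+1$ on $T$.

**(b)** The order is odd, $z_M$ lies to the right of $T$, and $T$ has no steep point. Then $v<0$ and $0<\nu<8\kappa$ on $T$.

**(c)** $T$ has a steep point.

In case (c), Eq. (S6) and the monotonicity of $p$ make $p$ exponentially small in $1/\varepsilon$ on $[1-3\sigma_0/4,z_M]$. By the mean value theorem, $p'$ is exponentially small somewhere in this interval. By Eq. (2) so is $v$, at that point and hence throughout. If $z_M\in T$, we also have $0<v\le v(z_M)$ on the rest of $T$.

Thus $v$ is exponentially small on $T$, and since $H\not\equiv0$, so is $A$. The left label vanishes, and so does the right one by Eq. (S7). The limit has a cusp, so *in case (c) the limit is SG.*

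We now use a standard fact [14]. Up to a factor, the equation $H''-xH'+\hat\kappa H=0$ has one solution that is polynomially bounded at $+\infty$. It has $\lceil\hat\kappa\rceil$ real zeros. It is polynomially bounded at $-\infty$ only if $\hat\kappa$ is an integer $k$, in which case it is the monic Hermite polynomial ${\rm He}_k$.

**Proposition 6.** *One of the following holds.*

1. *$\hat A>0$. The limit is WF for even order and SWF for odd order.*
2. *$\hat A=0$ and $\hat\kappa$ is not an integer. Then $\lceil\hat\kappa\rceil$ is odd and equals the order, and the limit is SG.*
3. *$\hat A=0$ and $\hat\kappa=k$ is an integer. Then $H=h\,{\rm He}_k$ with $h>0$, and the limit is $v_C$ or $Sv_C$, with $C=\lim hA\varepsilon^{1-\kappa/2}$. If $k$ is odd, the order is $k$ and $C\le C_k^*$.*

*Proof.* We apply Eq. (S7) with $\sigma'=|x|\sqrt\varepsilon$, at a fixed $x$ with $|x|\ge X$ and $H(x)\ne0$. There
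$$
F(\sigma')\sim A\varepsilon^{1-\kappa/2}H(x)/|x|^{\hat\kappa}.
$$

If $\hat A>0$, case (c) is excluded and $|F(\sigma')|\to\infty$. Both labels are then infinite, so the limit is WF or SWF. The sign of $v(0)$ decides between them.

If $\hat A=0$, the bounds on $\nu$ make $H$ positive and polynomially bounded at $+\infty$. In cases (a) and (b), $H$ is also polynomially bounded at $-\infty$.

For noninteger $\hat\kappa$ we are thus in case (c). If $H$ were positive near $-\infty$, Lemma 2 would again bound it polynomially. So it is negative there, and $\lceil\hat\kappa\rceil$ is odd. Whenever $H$ is negative near $-\infty$, Lemma 2 shows that $v$ has no zero further left. The order then equals the number of zeros of $H$.

For $\hat\kappa=k$, case (c) gives ${\rm SG}=Sv_0$. In cases (a) and (b), let $\varepsilon\to0$, then $|x|\to\infty$, then $\sigma\to0$ in Eq. (S7). This gives $C_+=C$ and $C_-=(-1)^kC$. Section II completes the proof. ∎

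## IV. Solvability condition at the critical dimensions

Assume alternative 3 of Proposition 6. Let $\langle\cdot\rangle$ be the average with density $\gamma$. Let $\ell_i$ be the Laguerre polynomials, monic in $x$, so that $\mathcal L\ell_i=-i\ell_i$. As $\varepsilon\to0$, $x$ becomes a standard Gaussian variable, its moments converge, and $\ell_i\to{\rm He}_i$. Equation (S5) gives the exact relations
$$
(\kappa-i)\langle\ell_iW\rangle=\langle\ell_i\,zW_x^2\rangle. \tag{S8}
$$
Such projections are standard in the expansion around $d_k$ at fixed $N$ [15]. Here they must be controlled uniformly in $N$.

Write $\ell=\ell_k$. Integration by parts gives $\langle\ell\,z\ell_x^2\rangle=\frac k2\langle\ell^3\rangle$. The generating function is
$$
\sum_i\ell_i\frac{t^i}{i!}=(1+\sqrt\varepsilon t)^{-1/\varepsilon}\exp\frac{zt}{\sqrt\varepsilon(1+\sqrt\varepsilon t)} .
$$
The average of a product of three copies of it is
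$$
\big[1-\varepsilon(t_1t_2+t_1t_3+t_2t_3)-2\varepsilon^{3/2}t_1t_2t_3\big]^{-1/\varepsilon}.
$$
Extracting the coefficient of $(t_1t_2t_3)^k$ and using $\langle\ell^2\rangle\to k!$, we get
$$
\lambda\equiv\frac{k\langle\ell^3\rangle}{2\langle\ell^2\rangle}\sim\frac{k\,(k!)^2}{(j!)^3}\times
\begin{cases}1/2,&k=2j,\\ \sqrt\varepsilon,&k=2j+1.\end{cases} \tag{S9}
$$

Consider the condition

$(*)$ either $A\ge\varepsilon^k$ or there is no steep point.

If it fails, then $C=0$ and the limit has a cusp, so the limit is SG.

Suppose that $(*)$ holds. Case (c) is then excluded, and the bounds on $\nu$ give
$$
|W|+\sqrt z\,|W_x|\le KA(1+|x|)^{8\kappa}\qquad\text{for } z\ge1-\sigma_0/2 .
$$
If there is no steep point, this bound holds for all $z$. If instead $A\ge\varepsilon^k$, the region $z<1-\sigma_0/2$ is negligible: its measure is exponentially small, while Eq. (S3) bounds the integrands there by powers of $1/\varepsilon$. In both cases we may pass to the limit in averages of polynomials in $x$, $W/A$ and $\sqrt z\,W_x/A$.

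Decompose $W=a\ell+Y$ with $\langle\ell Y\rangle=0$. Then
$$
a\sim hA,\qquad \langle z^2W_x^4\rangle=O(a^4),\qquad \langle\ell^2zY_x^2\rangle=o(a^2).
$$
Equation (S8) for $i\ne k$ and Parseval's identity give $\langle zY_x^2\rangle=O(a^4)$. For $i=k$, Eq. (S8) reads
$$
(\kappa-k)\,a\langle\ell^2\rangle=a^2\langle\ell\,z\ell_x^2\rangle-a\langle Y\mathcal L\ell^2\rangle+\langle\ell\,zY_x^2\rangle .
$$
The last term is $o(a^3)$ by the Cauchy-Schwarz inequality. The middle term involves finitely many Laguerre coefficients of $Y$, which Eq. (S8) determines. Therefore
$$
\kappa-k=\lambda a-[u_k+o(1)]\,a^2,\qquad
u_k=\frac1{k!}\sum_{i\ne k}\frac{i\,\langle{\rm He}_i{\rm He}_k'^2\rangle\langle{\rm He}_i{\rm He}_k^2\rangle}{(i-k)\,i!}, \tag{S10}
$$
where the averages in $u_k$ are Gaussian. For $k=3$, only $i=4$ and $i=2$ contribute, and $u_3=(7776-2592)/6=864$.

*Double scaling.* Suppose that $(*)$ holds and $C<\infty$. Then $a=O(\varepsilon^{\kappa/2-1})$, so Eq. (S10) gives $(\kappa-k)\log\varepsilon\to0$. Hence $a=[C+o(1)]\varepsilon^{k/2-1}$. Since $d_k-d\sim2(\kappa-k)/(k-1)^2$, Eqs. (S9) and (S10) yield
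$$
N^{\lceil k/2\rceil-1}(d_k-d)\to
\begin{cases}g_kC,&k\ge4,\\ 108C-864C^2,&k=3.\end{cases} \tag{S11}
$$
Condition $(*)$ is automatic when $C>0$, so Eq. (5) is proved.

*A bound without $(*)$.* Let $k$ be odd. Outside a bounded interval of $x$, both $\ell$ and $W$ have the sign of $x$. So $\langle\ell W\rangle\ge A/K$, and dropping the negative left tail gives $\langle\ell\,zW_x^2\rangle\le KA^2$. By Eq. (S8), $\kappa-k\le KA$. If $(*)$ fails, it follows that
$$
\kappa-k\le K\varepsilon^k. \tag{S12}
$$

*Fixed $d=d_k$.* Now $\langle\ell\,zW_x^2\rangle=0$. For even $k$, $\ell$ is positive outside a bounded interval of $x$. Fatou's lemma and Eq. (S9) then give $\liminf A^{-2}\langle\ell\,zW_x^2\rangle>0$. So alternative 3 cannot occur.

For odd $k$, condition $(*)$ would give $\lambda=[u_k+o(1)]a$. This is impossible for $k\ge5$, where $a=O(\varepsilon^{3/2})$. For $k=3$ it gives $C=1/8$, which exceeds $C_3^*=32/(27\pi^2)$. So $(*)$ fails, and the limit is SG.

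Together with Proposition 6, this shows that there are no limits other than those listed in Theorems 1 and 2.

*Remark on Ref. [7].* This remark is heuristic and is not used in the proofs. Equation (S10) gives $u_5=2.56\times10^6$. The maximum of $\lambda a-u_5a^2$ corresponds to $5/2-d\simeq1.98/N$, close to the LPA fit $2.02/N$ of Ref. [7]. It lies at $C\simeq N/1138$, which exceeds $C_5^*\simeq0.215$ once $N\gtrsim245$.

## V. Existence of the fixed points at large $N$

Fix $n\ge3$ and nonintegers $2<\kappa_0<n<\kappa_1<n+1$. Let $Q$ be the quadrilateral $\kappa_0\le\kappa\le\kappa_1$, with $0\le s\le m$ for odd $n$ and $-s_0\le s\le0$ for even $n$. By Sec. I, the set
$$
\Omega=(\Omega_n\cap Q)\cup\{(\kappa,0):n<\kappa\le\kappa_1\}
$$
is open in $Q$. Its boundary $\Sigma$ consists of the point $P=(n,0)$ and of FPs of order $n$. It avoids the side opposite to $s=0$.

We use the Phragmén-Brouwer property: if a closed subset of a closed disk separates two points, then one of its connected components does [16]. Some component $\Sigma_0$ of $\Sigma$ thus separates $(\kappa_0,0)$ from $(\kappa_1,0)$. It meets both boundary paths between these corners. So it contains $P$ and a point with $\kappa=\kappa_0$ or $\kappa=\kappa_1$.

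We regard $\Sigma_0$ as a compact connected set of pairs $(\kappa,v)$. By the compactness in Sec. II, it has subsequential Hausdorff limits as $N\to\infty$. Each limit $\Lambda$ is connected and consists of pairs allowed by Proposition 6. It contains $(n,0)$ and a point with $\kappa\in\{\kappa_0,\kappa_1\}$.

*Even $n$, with $\kappa_0>n-1$.* The allowed pairs have $v(0)\ge0$. They form the curve $(\kappa,v_{\rm WF})$ and the arc $(n,v_C)$, which is attached to this curve at $C=\infty$. So $\Lambda$ contains every $v_C$.

*Odd $n$, with $\kappa_0>n-1$.* The allowed pairs form two disjoint compact sets. One is the curve $(\kappa,{\rm SWF})$. The other is an arc $\mathcal A$ made of three consecutive pieces:

- $(n,v_C)$, with $C$ going from $0$ to $C_n^*$;
- $(n,Sv_C)$, with $C$ going back to $0$;
- $(\kappa,{\rm SG})$, with $\kappa$ going from $n$ to $\kappa_0$.

Thus $\Lambda=\mathcal A$. For large $N$, the set $\Sigma_0$ is close to $\mathcal A$ and reaches $\kappa=\kappa_0$.

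Let $\xi$ be a parameter along $\mathcal A$ that is negative on the first piece and vanishes at $C=C_n^*$. Extend it continuously to all pairs. Let $\bar\kappa>\kappa_0$ be smaller than every value of $\kappa$ on $\Sigma_0\cap\{\xi=0\}$. Then $\Sigma_0$ has a point with $\kappa=\bar\kappa$ and $\xi>0$. Otherwise $\{\xi>0,\kappa<\bar\kappa\}$ would be a nonempty proper subset of $\Sigma_0$ that is both open and closed. If $\bar\kappa>n$, the same argument gives a second point, with $\xi<0$.

By Eq. (S11), $\kappa>n$ on $\Sigma_0\cap\{\xi=0\}$ for large $N$; for $n=3$ this uses $C_3^*<1/8$. We may therefore take any fixed $\bar\kappa\in(\kappa_0,n]$. This gives nontrivial FPs of order $n$ that stay away from SWF. By Secs. III and IV they converge to SG.

Next, some component $\Sigma_1$ of $\Sigma$ separates the two corners on the side $\kappa=\kappa_1$. It meets this side, where only SWF is allowed. Being connected, it lies entirely near the curve $(\kappa,{\rm SWF})$ for large $N$, and so avoids $P$. It must also meet the path along the other three sides, so it reaches $\kappa=\kappa_0$. For every $\kappa\in[\kappa_0,\kappa_1]$ we thus have FPs of order $n$ that converge to SWF. This completes the proof of Theorem 1.

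*Odd $n\ge5$, with $n-2<\kappa_0<n-1$.* The SG piece of $\mathcal A$ now stops at the even integer $\kappa=n-1$. There the arc continues through $Sv_C$, $0\le C\le\infty$, and ends on the curve $(\kappa,{\rm SWF})$. The only other allowed pair is the isolated point $(n-1,0)$. Only SWF is allowed at $\kappa_0$ and $\kappa_1$, so $\Lambda$ contains the whole arc. This realizes the singular BMB lines for even $k$ and completes the proof of Theorem 2.

*Proof of Theorem 3.* Take $n=k=2j+1\ge5$ and $\kappa_0>k-1$. The connected set of FPs of order $k$ that leaves $P$ contains $\Sigma_0$. For large $N$ it stays near $\mathcal A$, since $\mathcal A$ is disjoint from the SWF curve. Along any sequence in this set, Eqs. (S11) and (S12) give
$$
\limsup N^j(d_k-d)\le g_kC_k^*=\alpha_k .
$$
On $\Sigma_0\cap\{\xi=0\}$ the limit equals $\alpha_k$, which proves Eq. (6).

For $0<\alpha<\alpha_k$, let $\bar\kappa$ correspond to $d=d_k-\alpha/N^j$. The argument above gives one FP with $\xi<0$ and one with $\xi>0$. By Eqs. (S11) and (S12), they converge to $v_C$ and $Sv_C$ with $C=\alpha/g_k$. ∎
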